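\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E^2(\nu,\Omega)}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Anisotropic Gelfand Frames on Lipschitz Domains\\ and the Optimal Exponent for Cartoon-Like Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every bounded Lipschitz domain $\Omega\subset\R^2$ we construct a Parseval frame of locally supported functions which is a Gelfand frame for the Sobolev spaces $H^s(\Omega)$ up to any prescribed order. It approximates cartoon-like functions whose edges cross $\partial\Omega$ transversally with squared $N$-term error $O(N^{-2}\log^3N)$. We then drop all assumptions on how the edge meets the boundary. If $\partial\Omega$ is piecewise of smoothness $\beta\in[1,2]$, the same frame achieves the rate $N^{-1-\beta/2}$ up to logarithmic factors. We also exhibit domains of this smoothness on which no frame has a better exponent of coefficient decay. Thus the optimal exponent is $2$ for piecewise $C^2$ domains, but only $3/2$ for the class of Lipschitz domains.
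\end{abstract}

\section{Introduction}

Images and solutions of partial differential equations are often smooth away from a curve, and they are usually given on a bounded domain $\Omega\subset\R^2$. A representation system for such functions should resolve the curve with few coefficients, and it should be stable in the Sobolev spaces over $\Omega$. In this paper we construct such systems and determine how the achievable sparsity depends on the smoothness of $\partial\Omega$.

\subsection{Anisotropic systems on the plane}

The standard model is the class of cartoon-like functions, which are $C^2$ apart from a jump along a $C^2$ curve. Donoho \cite{Don} identified $N^{-2}$ as the benchmark for the squared $L^2$-error of $N$-term approximation, whereas wavelets give $N^{-1}$. Keeping the $N$ largest coefficients in a curvelet frame \cite{CD} or a compactly supported shearlet frame \cite{KL} gives $N^{-2}\log^3N$.

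\subsection{Earlier work on bounded domains}

Kutyniok and Lim \cite{KL2} restricted shearlet frames to piecewise $C^2$ domains and obtained this rate for edges lying in the interior. Their systems are not adapted to Sobolev spaces on the domain.

Grohs, Kutyniok, Ma, Petersen and Raslan \cite{G} introduced boundary shearlet systems, which combine interior shearlets with boundary wavelets. Given a suitable wavelet system on $\Omega$, they proved that these systems yield frames for $H^s(\Omega)$ and characterize its norm \cite[Theorems 3.4 and 4.2]{G}. They obtained the rate $N^{-2}\log^3N$ for edges that meet $\partial\Omega$ transversally and finitely often \cite[Theorem 5.2]{G}. Petersen and Raslan \cite{PR} derived rates in Sobolev norms for the same model of edges.

Two questions remain from this work. The first concerns the Gelfand frame property, on which the adaptive solvers of \cite{DFR} are based. Half of it involves the canonical dual frame, and this half was only tested numerically in \cite{G}. The second concerns edges that touch the boundary, follow it, or cross it very often. These are excluded in \cite{G,PR}, because too many boundary wavelets meet them.

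\subsection{Our contribution}

Let $\Omega$ be a bounded Lipschitz domain of regularity $\beta\in[1,2]$, see Definition \ref{def:dom}. The case $\beta=1$ covers all Lipschitz domains, and $\beta=2$ covers polygons and piecewise $C^2$ domains. Given $r\in\N$, we construct one system with the following properties.
\begin{itemize}
\item \emph{Frame property.} It is a Parseval frame for $L^2(\Omega)$. Its elements at scale $j$ are of class $C^r$ and have supports of diameter $O(2^{-j/2})$ (Theorem \ref{thm:frame}).
\item \emph{Stability.} For all $0\le s\le r$ it characterizes $H^s(\Omega)$, is a frame for $H^s(\Omega)$ after reweighting, and is a Gelfand frame (Theorem \ref{thm:gelfand}).
\item \emph{Transversal edges.} These are approximated at the rate $N^{-2}\log^3N$ (Theorem \ref{thm:approx}).
\item \emph{Arbitrary edges.} Uniformly over all cartoon-like functions, the rate is $N^{-2}\log^3N$ if $\beta=2$, and $N^{-1-\beta/2}\log^6N$ if $\beta<2$ (Theorem \ref{thm:approx}).
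\end{itemize}
Theorem \ref{thm:lower} shows that the exponent $1+\beta/2$ is optimal among \emph{all} frames, even if no localization or Sobolev stability is required. In particular, on rough domains transversality cannot simply be removed from \cite[Theorem 5.2]{G}: the coefficient decay on which that theorem rests then fails for every frame.

\subsection{Scope and related ideas}

Our frame is a new system, and we do not decide the Gelfand property of the hybrid systems of \cite{G}. Its elements need not be piecewise polynomial, and for $\beta<2$ they depend on the curvature bound of the cartoon class. We do not study compressibility of stiffness matrices or optimize logarithmic factors.

In the interior we follow the scheme of first-generation curvelets \cite{CD0}: bandpass filtering, parabolic windows, and ridgelets \cite{Can}. Our scale decomposition is in the spirit of spline tight frames on intervals \cite{CHS}. Orthonormal bases built from nested local spaces go back to Alpert \cite{Alp}; see also \cite{TW}. The main new step is a greedy grouping of those parts of the boundary that a single $C^2$ curve can follow. The lower bound uses Bourgain's $\Lambda(q)$-sets \cite{Bou}.

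\subsection{Outline}

Section \ref{sec:review} fixes the terminology. Section \ref{sec:constr} contains the construction, and Sections \ref{sec:stab} and \ref{sec:approx} treat stability and approximation. Section \ref{sec:lower} proves optimality. Two technical lemmas are proved in the appendices.

\section{Review of frames and cartoon-like functions}\label{sec:review}

We write $cI$ for the concentric dilate of an interval, square or disc $I$. Implicit constants never depend on the scale, on $N$, or on the individual function.

\subsection{Frames and Gelfand frames}

A family $(\varphi_n)_n\subset L^2(\Omega)$ is a \emph{frame} if its analysis operator $Tf=(\langle f,\varphi_n\rangle)_n$ satisfies $\|Tf\|_2\sim\|f\|_2$. It is a \emph{Parseval frame} if $T$ is an isometry, and it then coincides with its canonical dual $(\varphi_n^d)_n$. Suppose that $\varphi_n$ has a scale $j_n\in\N_0$. As in \cite{DFR,G}, the frame is a \emph{Gelfand frame} for $(H^s(\Omega),L^2(\Omega),H^s(\Omega)')$ if
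\begin{equation}\label{eq:GF}
\Big\|\sum_nc_n\varphi_n\Big\|_{H^s(\Omega)}^2\lesssim\sum_n4^{j_ns}|c_n|^2
\quad\text{and}\quad
\sum_n4^{j_ns}|\langle f,\varphi_n^d\rangle|^2\lesssim\|f\|^2_{H^s(\Omega)}.
\end{equation}

\subsection{Sparse sequences}

Let $\sigma_N(c)$ be the sum of $|c_n|^2$ over all but the $N$ largest entries of $c$. For a Parseval frame, the partial sum $f_N$ over the $N$ largest coefficients satisfies $\|f-f_N\|_2^2\le\sigma_N(Tf)$. For $0<a\le2$ put
\[
[c]_a=\sup_{N\ge0}\big((N+1)^a\sigma_N(c)\big)^{1/(1+a)}.
\]
This is equivalent to $\sup_{t>0}t^{2/(1+a)}\#\{n:|c_n|>t\}$, see \cite{DeV}. Hence $[c+c']_a\lesssim[c]_a+[c']_a$, and a concatenation $c$ of sequences $c^i$ obeys $[c]_a\lesssim\sum_i[c^i]_a$. Also, $[c]_2\lesssim1$ implies $[c]_a\lesssim1$.

For $M\ge1$ we call $c$ \emph{$(E,M)_a$-sparse} if $\sigma_N(c)\lesssim E\min\{1,(M/N)^a\}$ for all $N\ge0$. In that case
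\[
[c]_a\lesssim(EM^a)^{1/(1+a)}.
\]
A concatenation of $(E_i,M_i)_a$-sparse sequences is $(\sum E_i,\sum M_i)_a$-sparse, as one sees by allotting terms in proportion to $M_i$. A vector with $O(M)$ nonzero entries and energy $\|c\|_2^2\lesssim E$ is $(E,M)_2$-sparse.

\subsection{Domains and cartoon-like functions}

For $1\le\beta\le2$, let $\mathrm{Lip}_\beta$ be the class of Lipschitz functions $h$ with $|h'(x)-h'(y)|\lesssim|x-y|^{\beta-1}$ almost everywhere.

\begin{definition}\label{def:dom}
A bounded Lipschitz domain has \emph{regularity} $\beta$ if its boundary consists of finitely many closed arcs, each of which is, after a rotation, the graph of some $h\in\mathrm{Lip}_\beta$. The arcs meet only at their endpoints, which we call \emph{corners}.
\end{definition}

\begin{definition}
The class $\cE$ consists of the restrictions to $\Omega$ of all $f_1+\chi_Df_2$, where $\|f_i\|_{C^2(\R^2)}\le1$ and $\partial D$ is a $C^2$ Jordan curve with length and curvature at most $\nu$. Such a function is \emph{$A$-transversal} if, for every $\rho>0$, the set $\{x\in\partial D:\dist(x,\partial\Omega)\le\rho\}$ is covered by $A$ discs of radius $\rho$.
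\end{definition}

An edge that meets $\partial\Omega$ transversally and finitely often is $A$-transversal for some $A$. So, up to normalization, every function treated in \cite[Theorem 5.2]{G} is of this kind.

\section{Construction of the domain adapted system}\label{sec:constr}

Fix a domain $\Omega$ of regularity $\beta$, and fix $\nu>0$ and $r\in\N$. Put
\[
a=1+\frac\beta2,\qquad \eps=\begin{cases}2/a-1,&\beta<2,\\ 1/3,&\beta=2,\end{cases}
\]
and choose an integer $R>\max\{r,5+2/\eps\}$. At scale $j$ we write $\delta=2^{-j}$. All frame elements will be real-valued.

\subsection{Decomposition into scales}

\begin{proposition}\label{prop:LP}
There are $C_0\ge1$ and operators $\Delta_jf(z)=\int_\Omega K_j(z,y)f(y)\,dy$, $z\in\R^2$, $j\ge0$, with a bounded number of components, such that:
\begin{enumerate}
\item[(K1)] $K_j(z,y)=0$ for $|z-y|>C_0\delta$, and $|\partial_y^\alpha K_j|\lesssim\delta^{-2-|\alpha|}$ on $\R^2\times\Omega$ for $|\alpha|\le R$.
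\item[(K2)] For $j\ge1$, $\Delta_j$ annihilates polynomials of degree less than $R$.
\item[(K3)] If $j\ge1$ and $B(z,C_0\delta)\subset\Omega$, then $K_j(z,y)=\Phi_j(z-y)$, where $\Phi_j=\delta^{-2}\Phi(\cdot/\delta)$ for a fixed $\Phi\in C_c^R$.
\item[(K4)] $\sum_j\|\Delta_jf\|^2_{L^2(\R^2)}=\|f\|^2_{L^2(\Omega)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta$ be the tensor product cardinal B-spline of degree $d=4R$ in each variable, and put $\eta_{j,z}=4^j\eta(2^j(\cdot-z))$. Then $\int\eta_{j,z}\,dz=1$. The refinement equation is a finite sum
\[
\eta_{j-1,z}=\sum_{e\in\Z^2}p_e\,\eta_{j,z_e},\qquad z_e=z+2^{-j}e,\quad p_e\ge0,\quad\sum_ep_e=1.
\]
Set $\langle f,g\rangle_{j,z}=\int_\Omega fg\,\eta_{j,z}$. Let $(q_{j,z,\alpha})_{|\alpha|<R}$ arise from the monomials $(y-z)^\alpha$ by Gram--Schmidt orthonormalization, and let $\Pi_{j,z}$ be the orthogonal projection onto their span. All of these are zero if $\eta_{j,z}$ vanishes on $\Omega$. Define
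\[
\Delta_0f(z)=\big(\langle f,q_{0,z,\alpha}\rangle_{0,z}\big)_\alpha,\qquad
\Delta_jf(z)=\big(\sqrt{p_e}\,\langle f-\Pi_{j-1,z}f,q_{j,z_e,\alpha}\rangle_{j,z_e}\big)_{e,\alpha}.
\]
Properties (K2) and (K3) and the support condition are immediate. Let $D_j=\int\|f-\Pi_{j,z}f\|^2_{j,z}\,dz$. The refinement equation and the Pythagorean theorem give
\[
\|f\|_2^2=\|\Delta_0f\|_2^2+D_0,\qquad D_{j-1}=\|\Delta_jf\|_2^2+D_j.
\]
We have $D_j\to0$ for $f\in C(\overline\Omega)$, hence for all $f$ by density. This proves (K4).

The kernels are combinations of functions $\eta_{j,z}q_{j,z,\alpha}$ at two adjacent scales. The coefficients have modulus at most $1$, because $p_e\eta_{j,z_e}\le\eta_{j-1,z}$. After rescaling to $j=0$ and $z=0$, it remains to bound $\eta q$ in $C^R(\overline\Omega)$ when $\deg q<R$ and $\int_\Omega\eta q^2=1$.

A B-spline is positive inside its support and is a pure $d$-th power near each endpoint. Hence $|\partial^\alpha\eta|\lesssim\eta^{1-|\alpha|/d}$ for $|\alpha|\le R$, and $\eta^{1/d}$ is Lipschitz. Write $\sup_\Omega\eta=t^d$. By the uniform cone condition, $\Omega$ contains a disc of radius $\gtrsim t$ on which $\eta\gtrsim t^d$. Thus $q$ and its derivatives are $O(t^{-R-d/2})$ on $\supp\eta$. On $\Omega$, the derivatives of $\eta$ up to order $R$ are $O(t^{d-R})$. Since $d=4R$, the products are bounded.
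\end{proof}

All further steps are performed for each component of $\Delta_j$ separately, so we treat $\Delta_j$ as scalar.

\subsection{Local systems}

We expand pieces of $\Delta_jf$ in two ways. The first uses ridgelets, and its proof is given in Appendix \ref{app:ridge}.

\begin{lemma}\label{lem:ridge}
There is a Parseval frame $(\varrho_\mu)_\mu$ for $L^2([0,1]^2)$ whose coefficients $c(G)$ satisfy the following for functions $G$ on $\R^2$ supported in $[0,1]^2$.
\begin{enumerate}
\item[(i)] $[c(G)]_2\lesssim\|G\|_{C^2}^{2/3}$.
\item[(ii)] Let $|e|=1$, $|v|\le1$ and $\theta=|\det(e,v)|>0$. Suppose that $G$ is supported in a strip of width $O(\theta)$ parallel to $e$, and that $|\partial_e^k\partial_v^lG|\lesssim1$ for $0\le k,l\le2$. Then $[c(G)]_2\lesssim\theta^{1/3}$.
\end{enumerate}
\end{lemma}

Let $P=A_P([0,1]^2)$ be a parallelogram, with $A_P$ affine. A window $\omega$ is \emph{adapted} to $P$ if it is supported in $P$ and $\|\omega\circ A_P\|_{C^4}\lesssim1$. The \emph{packet} of $\omega$ is the family $\Delta_j^*(|P|^{-1/2}\omega\cdot\varrho_\mu\circ A_P^{-1})$. The coefficients of $f$ in this packet have energy $\|\omega\Delta_jf\|_2^2$.

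The second expansion is isotropic. A \emph{pixel} is a square $Q$ of the grid $\delta\Z^2$ within distance $C_0\delta$ of $\Omega$. Let $B_Q$ be the concentric disc of radius $2C_0\delta$.

\begin{lemma}\label{lem:pixel}
For each pixel $Q$ and each measurable $\omega:Q\to[0,1]$ there is an orthonormal basis $(e_\kappa)_{\kappa\ge1}$ of $L^2(Q)$ such that $\phi_{Q,\kappa}=\Delta_j^*(\omega e_\kappa)$ is supported in $B_Q$ and
\[
|\partial^\alpha\phi_{Q,\kappa}|\lesssim\kappa^{-2}\delta^{-1-|\alpha|}\quad\text{on }\Omega\text{ for }|\alpha|\le R-4.
\]
\end{lemma}

\begin{proof}
For each $l\ge0$ take a $2^{-l}\delta$-net of $\Omega\cap B_Q$ with $O(4^l)$ points. Apply Gram--Schmidt, for increasing $l$, to the functions $\omega\,\partial_y^\alpha K_j(\cdot,y)$ with $|\alpha|<R$ and $y$ in these nets, interleaved with a complete sequence. For $\kappa\ge C4^l$, all derivatives of $\phi_{Q,\kappa}$ of order less than $R$ then vanish on the $l$-th net. Those of order $R$ are $O(\delta^{-1-R})$ by (K1). Any two points of $\Omega$ are joined in $\Omega$ by a path of length comparable to their distance. Integrating along such paths gives the bound $2^{-l(R-|\alpha|)}\delta^{-1-|\alpha|}$. For bounded $\kappa$ the claim follows from (K1).
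\end{proof}

We call $\phi_{Q,\kappa}$ the \emph{pixel function} of the weight $\omega$ in \emph{channel} $\kappa$. Near the boundary, pixel functions will be recombined along curves. In the next definition, $\Omega$ is given by $x_2>h(x_1)$ in all discs concerned.

\begin{definition}
Let $J$ be an interval of length $L$, where $\delta\le L\lesssim\delta^{1/2}$, and let $|\gamma_0'|\lesssim1$. A \emph{row} over $J$ along $\gamma_0$ is a family of $O(L/\delta)$ pixel functions $\phi_Q$ in one channel $\kappa$, whose centres $(x_Q,y_Q)$ satisfy $x_Q\in J$ and $|y_Q-\gamma_0(x_Q)|\lesssim\delta$.

The row is \emph{regular} if all $B_Q$ lie in $\Omega$ or if $\gamma_0=h$. It is \emph{rough} if $\beta<2$ and, on the projection of each $B_Q$ to the first axis, $|\gamma_0-h|\lesssim\delta$ and $|\gamma_0'-h'|\lesssim\delta^{(\beta-1)/2}$.
\end{definition}

Let $f=f_0\chi_U$, where $\|f_0\|_{C^2}\lesssim1$ and $U$ is one side of a curve. If $f=f_0$ on $B_Q$ or $f=0$ on $B_Q$, then (K2) gives $\langle f,\phi_{Q,\kappa}\rangle=O(\kappa^{-2}\delta^3)$. These entries form the \emph{smooth part} of the pixel coefficients. The other entries, which are $O(\kappa^{-2}\delta)$, form the \emph{edge part}. The following lemma is proved in Appendix \ref{app:row}.

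\begin{lemma}\label{lem:row}
For every regular or rough row there is an orthogonal matrix $\mathbf O$ with the following property. Put $b=\beta$ in the regular case and $b=2$ in the rough case. Let $U$ be one side of the graph of a function $\gamma$ with $|\gamma'|\lesssim1$, and suppose that $v=\gamma-\gamma_0$ satisfies
\begin{equation}\label{eq:hold}
|v'(x)-v'(y)|\lesssim\delta L^{-b}|x-y|^{b-1}\quad\text{for }|x-y|\le L.
\end{equation}
Let $c$ be the edge part of $(\langle f,\phi_Q\rangle)_Q$, and for a sufficiently large constant $C$ set
\[
\tau=1+\frac L\delta\sup_J|v'|,\qquad E=\kappa^{-4}\delta^2\,\#\{Q:|v(x_Q)|\le C\delta\}.
\]
Then $\|c\|_2^2\lesssim E$. For every $k\ge1$ we have $\sigma_N(\mathbf Oc)\lesssim Ek^{-2}$ for some
\[
N\lesssim\tau k^{2/a}\quad\text{(regular case)},\qquad
N\lesssim\tau\big(k^{2/a}+\delta^{(\beta-1)/2}k^2\big)\quad\text{(rough case)}.
\]
\end{lemma}

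We call $\tau$ the \emph{steepness} of $\gamma$ relative to the row.

\subsection{Layers and groups}

Let $j\ge j_0$, where $j_0$ is a large constant. Choose nonnegative windows $\zeta_S$ with $\sum_S\zeta_S^2=1$, where $S$ runs through the squares of the grid $\delta^{1/2}\Z^2$ and $\zeta_S$ is adapted to $2S$. Discard $S$ if $3S\cap\Omega=\emptyset$, and call it \emph{interior} if $3S\subset\Omega$. Among the other squares, those within $C\delta^{1/2}$ of a corner are \emph{corner squares}. If $C$ is large, each remaining square \emph{belongs to} one boundary arc, in the sense that $\Omega$ is given in $10S$ by $x_2>h(x_1)$ in the coordinates of that arc. We now fix an arc and extend $h$ to $\R$ within $\mathrm{Lip}_\beta$.

\emph{Layers.} Let $\rho_*$ be a large constant multiple of $\delta$. For $\rho=2^i\rho_*$, $i\ge0$, put
\[
\ell=\rho^{1/\beta},\qquad w=\lfloor\delta\ell^{-a}\rfloor,\qquad
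\lambda=\min\Big\{\delta^{1/2},\max\Big\{\rho,\frac{\ell}{w+1}\Big\}\Big\}.
\]
Mollifying $h$ at a scale $c\ell$ gives $h_\rho$ with $|h_\rho-h|\le\rho/10$, $|h_\rho'-h'|\lesssim\rho/\ell$, and $|h_\rho^{(k)}|\lesssim\rho\ell^{-k}$ for $k\ge2$. Let $\Theta$ increase smoothly from $0$ on $(-\infty,1.1]$ to $\pi/2$ on $[1.9,\infty)$. With $\vartheta_\rho=\Theta((x_2-h_\rho(x_1))/\rho)$, set
\[
\zeta_{\rho_*}=\cos\vartheta_{2\rho_*},\qquad\zeta_\rho=\sin\vartheta_\rho\cos\vartheta_{2\rho}\quad(\rho>\rho_*).
\]
Then $\sum_\rho\zeta_\rho^2=1$ by telescoping. On $\supp\zeta_\rho$ we have $x_2-h\le4\rho$, and also $x_2-h\ge\rho$ if $\rho>\rho_*$. Only the $O(j)$ layers with $\rho\lesssim\delta^{1/2}$ meet our windows, and for these $\rho\lesssim\lambda\le\ell$.

\emph{Groups.} Let $\Lambda\ge1$ bound $|h'|$ for all arcs. Let $\cG$ be the set of $\gamma\in C^2(\R)$ with $|\gamma'|\le3\Lambda$ whose graphs have curvature at most $\nu$. In the layer $\rho$, cover the parameter interval of the arc by $O(1/\lambda)$ grid intervals $I$ of length $\lambda$. Choose windows $\eta_I\ge0$, smooth at scale $\lambda$ and supported in $2I$, with $\sum_I\eta_I^2=1$ on the parameter interval. With a large constant $C_1$, say that $\gamma\in\cG$ \emph{follows} $I$ if
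\[
|\gamma-h|\le C_1\rho\quad\text{and}\quad|\gamma'-h'|\le C_1\rho^{(\beta-1)/2}\qquad\text{on }3I.
\]
For $i=1,\dots,w$ in turn, choose $\gamma_i\in\cG$ following as many unassigned intervals as possible, and assign these to the \emph{group} $G_i$. The intervals left at the end are called \emph{free}, and they form the set $G_0$.

\begin{lemma}\label{lem:greedy}
Let $\gamma\in\cG$, $0\le i\le w$ and $C\ge1$. The intervals $I\notin G_1\cup\dots\cup G_i$ with $\inf_{3I}|\gamma-h|\le C\rho$ have total length $\lesssim C/(i+1)$.
\end{lemma}

\begin{proof}
We may assume $w\ge1$. Then $\ell\le\delta^{1/2}$ and $\lambda=\max\{\rho,\ell/(w+1)\}$. Using $O(C)$ vertical translates of $\gamma$, we may also assume $C=1$. If $\gamma$ follows $M$ of the intervals in question, then each of $G_1,\dots,G_i$ has at least $M$ members. Hence $(i+1)M\lambda\lesssim1$. We show that those not followed have total length $\lesssim1/(w+1)$. Put $v=\gamma-h$.

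Suppose first that $|v|>C_1\rho$ somewhere on $3I$. This is impossible if $\lambda=\rho$, so $\lambda=\ell/(w+1)$. On an interval $J\supset3I$ of length $5\ell$, the function $v$ is within $O(\rho)$ of an affine function. For large $C_1$, the slope of this function has modulus $\gtrsim\rho/\lambda$. Hence $J$ contains $O(1)$ such intervals $3I$, and their total length along the arc is $\lesssim\lambda/\ell=1/(w+1)$.

Suppose next that $|v'|>C_1t$ somewhere on $3I$, where $t=\rho^{(\beta-1)/2}$. On an interval $J\supset3I$ of length $5\rho^{1/2}$, the oscillation of $v'$ is $O(t)$. So $v'$ has constant sign and $|v'|\ge t$ on $J$, and the intervals in question inside $J$ have total length $\lesssim\rho/t+\lambda$. Along the arc this gives
\[
\rho^{1-\beta/2}+\lambda\rho^{-1/2}\lesssim\rho^{1-\beta/2}+\frac1{w+1}.
\]
Finally, $w\le\rho\ell^{-a}=\ell^{\beta/2-1}\le\rho^{\beta/2-1}$.
\end{proof}

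\subsection{The system and its frame property}

For an arc, a layer $\rho$ and $0\le i\le w$, define $\omega_i\ge0$ by $\omega_i^2=\zeta_\rho^2\sum_S\zeta_S^2\sum_{I\in G_i}\eta_I^2$, where $S$ runs over the squares belonging to the arc.

\begin{definition}\label{def:sys}
At the scales $j<j_0$, the system $(\varphi_n)_n$ consists of all pixel functions of the weight $1$. At a scale $j\ge j_0$ it consists of the following elements. Items (E3)--(E5) are formed for every arc, and pieces with vanishing weight are omitted.
\begin{enumerate}
\item[(E1)] The packets of $\zeta_S$ for the interior squares $S$.
\item[(E2)] The pixel functions of the weights $\zeta_S$ for the corner squares $S$.
\item[(E3)] For $\rho>\rho_*$, the packets of $\zeta_S\zeta_\rho\eta_I$, where $I$ is free and $S$ belongs to the arc. The parallelogram is $P=\{x_1\in2I,\ |x_2-l_I(x_1)|\le C\rho\}$, where $l_I$ is the affine interpolant of $h$ on $I$.
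\item[(E4)] For $\rho=\rho_*$, the pixel functions of $\omega_0$, sorted into rows along $h$ over grid intervals of length $\ell$.
\item[(E5)] For every $\rho$ and $1\le i\le w$, the pixel functions of $\omega_i$, sorted into rows over grid intervals of length $\delta\rho^{-1/2}$. The pixel $Q$ is placed in a row along $\gamma_i+n\delta$, where $n=\lfloor(y_Q-\gamma_i(x_Q))/\delta\rfloor$. Note that $|n|\lesssim\rho/\delta$.
\end{enumerate}
In (E4) and (E5), rows are formed in each channel, and each row is replaced by its image under the matrix $\mathbf O$ of Lemma \ref{lem:row}. The rows of (E5) with $\rho=\rho_*$ are treated as rough, and all others as regular.
\end{definition}

The windows in (E3) are adapted to $P$, since $\lambda\le\ell$ and $\diam P\lesssim\lambda\le\delta^{1/2}$. For each $I$ only $O(1)$ squares $S$ occur. Each pixel is used by $O(1)$ weights.

\begin{theorem}\label{thm:frame}
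The system $(\varphi_n)_n$ is a Parseval frame for $L^2(\Omega)$. Its elements belong to $C^r(\overline\Omega)$ and satisfy $\diam\supp\varphi_n\lesssim2^{-j_n/2}$.
\end{theorem}

\begin{proof}
At each scale, the squares of all windows and weights sum to at most $1$, with equality wherever $\Delta_jf$ can be nonzero. Thus $\varphi_n=\Delta_{j_n}^*\psi_n$, where $(\psi_n)_{j_n=j}$ has Bessel bound $1$ in $L^2(\R^2)$, and
\begin{equation}\label{eq:scale}
\sum_{j_n=j}|\langle f,\varphi_n\rangle|^2=\|\Delta_jf\|_2^2.
\end{equation}
The assertions follow from (K4) and (K1).
\end{proof}

\section{Stability in Sobolev spaces}\label{sec:stab}

\begin{theorem}\label{thm:gelfand}
For every $0\le s\le r$,
\[
\|f\|_{H^s(\Omega)}^2\sim\sum_n4^{j_ns}|\langle f,\varphi_n\rangle|^2\quad\text{for all }f\in H^s(\Omega).
\]
Moreover, $(\varphi_n)_n$ is a Gelfand frame for $(H^s(\Omega),L^2(\Omega),H^s(\Omega)')$, and $(2^{-j_ns}\varphi_n)_n$ is a frame for the Hilbert space $H^s(\Omega)$.
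\end{theorem}

\begin{proof}
The case $s=0$ is Theorem \ref{thm:frame}, so let $s>0$. Stein's extension operator \cite{Ste}, local polynomial approximation, (K1) and (K2) give $\|\Delta_jf\|_2\lesssim2^{-jR}\|f\|_{H^R(\Omega)}$. Schur's test and (K1) give $\|\Delta_j^*g\|_{H^R(\Omega)}\lesssim2^{jR}\|g\|_2$. For the $K$- and $J$-functionals of the couple $(L^2(\Omega),H^R(\Omega))$ this means
\[
\|\Delta_jf\|_2\lesssim K(2^{-jR},f),\qquad J(2^{-jR},\Delta_j^*g)\lesssim\|g\|_2.
\]
On a Lipschitz domain, $H^s=(L^2,H^R)_{s/R,2}$. The discrete $K$- and $J$-methods \cite[Chapter 3]{BL} therefore yield
\[
\sum_j4^{js}\|\Delta_jf\|_2^2\lesssim\|f\|^2_{H^s(\Omega)},\qquad
\Big\|\sum_j\Delta_j^*g_j\Big\|^2_{H^s(\Omega)}\lesssim\sum_j4^{js}\|g_j\|_2^2.
\]
Since $\varphi_n^d=\varphi_n$, both inequalities in \eqref{eq:GF} follow, using \eqref{eq:scale} and $g_j=\sum_{j_n=j}c_n\psi_n$. Together with $f=\sum_n\langle f,\varphi_n\rangle\varphi_n$, they give the norm equivalence. They also show that $c\mapsto\sum_nc_n2^{-j_ns}\varphi_n$ maps $\ell^2$ boundedly onto $H^s(\Omega)$, which is the last assertion.
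\end{proof}

\section{Approximation properties}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Let $\Omega$ have regularity $\beta\in[1,2]$, and let $T$ be the analysis operator of the system in Definition \ref{def:sys}. Uniformly for $f\in\cE$ and $N\ge2$,
\[
\|f-f_N\|^2_{L^2(\Omega)}\le\sigma_N(Tf)\lesssim
\begin{cases}N^{-2}\log^3N,&\beta=2,\\ N^{-1-\beta/2}\log^6N,&\beta<2.\end{cases}
\]
If $f$ is $A$-transversal, then $\sigma_N(Tf)\le C_AN^{-2}\log^3N$ for every $\beta$.
\end{theorem}

\subsection{Preparations}

We first reduce to a single, nearly straight edge. Cover $\overline\Omega$ by finitely many discs $B$ of a small fixed radius, and take a subordinate smooth partition of unity. By the length bound, only boundedly many components of $\partial D\cap3B$ meet $B$. Prolong each to a complete $C^2$ curve $\Gamma$ with curvature at most $\nu$ and nearly constant direction, so that $\Gamma\cap2B\subset\partial D$. On $B$, the function $\chi_D$ is a constant plus a signed sum of indicator functions of sides of these curves, because the distributional gradients agree. It therefore suffices to consider
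\[
f=f_0\chi_U,\qquad\supp f_0\subset B,\quad\|f_0\|_{C^2}\lesssim1,
\]
where $U$ is one side of such a curve $\Gamma$, or $U=\R^2$.

Consider a boundary arc. In its coordinates, $\Gamma$ is either the graph of some $\gamma\in\cG$, or its slope has modulus at least $2\Lambda$ everywhere. In the latter case $x_2-h(x_1)$ is monotone along $\Gamma$ at a rate $\gtrsim1$. So at least one of the following holds.
\begin{enumerate}
\item[(T)] For every $\rho>0$, the part of $\Gamma\cap2B$ within distance $\rho$ of the arc is covered by $O(1)$ discs of radius $\rho$.
\item[(G)] $\Gamma$ is the graph of some $\gamma\in\cG$.
\end{enumerate}
For an $A$-transversal function, (T) always holds, with a constant depending on $A$.

\begin{lemma}\label{lem:packet}
The coefficients of $f$ in a packet from (E1) or (E3), with window $\omega$ and parallelogram $P$, are the sum of a smooth part and an edge part. The smooth part satisfies $[\,\cdot\,]_2\lesssim(\diam P)^2$. The edge part vanishes unless some $p\in\Gamma\cap2B$ is within $C_0\delta$ of $\supp\omega$. In that case it is $(\delta l_P,1)_2$-sparse, where $l_P$ is the length of the longest chord of $P$ parallel to the tangent of $\Gamma$ at $p$.
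\end{lemma}

\begin{proof}
On $\supp\omega$ we have $\Delta_jf=\Phi_j*f$. With a mollifier $m_\delta$ supported in $B(0,\delta)$, put
\[
g_s=(m_\delta*\chi_U)(\Phi_j*f_0),\qquad g_e=\Phi_j*f-g_s.
\]
The vanishing moments of $\Phi$ give $|\partial^\alpha g_s|\lesssim\delta^{2-|\alpha|}$ for $|\alpha|\le4$. Hence $\|(\omega g_s)\circ A_P\|_{C^2}\lesssim(\diam P)^2$. Lemma \ref{lem:ridge}(i) gives the bound $(|P|(\diam P)^4)^{1/3}\le(\diam P)^2$ for the smooth part.

The function $g_e$ vanishes outside the $C_0\delta$-neighbourhood of $\Gamma\cap2B$. Let $\mathbf t,\mathbf n$ be the unit tangent and normal at $p$. In the corresponding coordinates $U=\{z_2>\tilde\gamma(z_1)\}$ with $|\tilde\gamma'(y)|\lesssim|y|$, and
\[
\Phi_j*f(z)=\int_\R\int_0^\infty\Phi_j\big(y,z_2-\tilde\gamma(z_1-y)-u\big)\,f_0\big(z_1-y,\tilde\gamma(z_1-y)+u\big)\,du\,dy.
\]
Since $\diam P\lesssim\delta^{1/2}$, differentiation of this formula and the bounds for $g_s$ show that
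\[
|\partial_{\mathbf t}^k\partial_{\mathbf n}^lg_e|\lesssim\delta^{-k/2-l}\quad\text{on }P\text{ for }k,l\le2.
\]
Within $P$, moreover, $g_e$ is supported within $O(\delta)$ of the tangent line.

Let $A'$ be the linear part of $A_P$. Choose a unit vector $e$ with $A'e$ parallel to $\mathbf t$, and define $v$ by $A'v=c\delta\mathbf n$. The width of $P$ is $\gtrsim\delta$, so $|v|\le1$ for small $c$. Now $G=(\omega g_e)\circ A_P$ satisfies the hypotheses of Lemma \ref{lem:ridge}(ii), with $\theta|P|=c\delta|A'e|\le\delta l_P$. The edge part is $|P|^{1/2}c(G)$, which proves the claim.
\end{proof}

The next lemma says that steep crossings are rare.

\begin{lemma}\label{lem:steep}
Let $v\in\mathrm{Lip}_b$ with $1\le b\le2$, and let $0<L\le1$. Let $J$ range over the grid intervals of length $L$ that meet a fixed bounded interval and satisfy $\inf_{3J}|v|\lesssim L^b$. Then the numbers $\tau_J=1+L^{1-b}\sup_{3J}|v'|$ obey $\sum_J\tau_J\lesssim1/L$.
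\end{lemma}

\begin{proof}
It suffices to consider intervals for which $\tau_J$ exceeds a large constant. For small $c$, the derivative $v'$ then has constant sign on $J^*=c\tau_JJ$, with $|v'|\ge\tau_JL^{b-1}/2$. Hence $J^*$ contains $3J_1$ for only $O(1)$ intervals $J_1$ of the family. Among the intervals $\frac15J^*$ containing a given point, consider the longest. Its $J^*$ contains $3J_1$ for all the others. So the intervals $\frac15J^*$ have bounded overlap. They lie in a bounded set, because $\tau_JL\lesssim1$. Summing their lengths proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

Let $c_j$ be the sequence of coefficients of $f$ at scale $j$. We claim that
\begin{equation}\label{eq:claim}
[c_j]_a\lesssim j+1,\qquad\text{and}\qquad[c_j]_2\lesssim1\ \text{ if $\beta=2$ or if (T) holds for all arcs.}
\end{equation}
Channel $\kappa$ contributes a factor at most $\kappa^{-4/3}$ to these quantities. This is summable, so we estimate one channel and omit the factor. The scales $j<j_0$ are then immediate. Let $j\ge j_0$, and call a packet or row \emph{active} if its edge part is nonzero.

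\emph{Step 1: Smooth parts.} The squared diameters of the parallelograms sum to $O(1)$ in (E1), and to $O(\lambda)=O(\delta^{1/2})$ in each layer of (E3). The pixel functions give $O(\delta^{-2})$ entries of total energy $O(\delta^4)$, and this remains true after applying the matrices $\mathbf O$. So the smooth parts together satisfy $[\,\cdot\,]_2\lesssim1$. From now on we consider edge parts only.

\emph{Step 2: Interior and corner squares.} There are $O(\delta^{-1/2})$ active packets in (E1), each with $[\,\cdot\,]_2\lesssim(\delta^{3/2})^{1/3}=\delta^{1/2}$. In (E2) there are $O(\delta^{-1/2})$ entries of size $O(\delta)$. Both contribute $O(1)$.

\emph{Step 3: Arcs satisfying (T).} Each layer has $O(1)$ active packets, and these contribute $O(j\delta^{1/2})$ in total. In the layer $\rho$, the edge part of the pixel coefficients has $O(\rho/\delta)$ entries and energy $O(\rho\delta)$. Each row has $O(\rho^{-1/2})$ members, so $O(\rho^{1/2}/\delta)$ entries are nonzero after recombination. Thus the rows of this layer satisfy $[\,\cdot\,]_2\lesssim(\rho^2/\delta)^{1/3}$. The sum over $\rho\lesssim\delta^{1/2}$ is $O(1)$.

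In Steps 4--6 we consider an arc satisfying (G).

\emph{Step 4: Packets of (E3).} Consider first the layers with $\ell>\delta^{1/2}$, that is, $\rho>\delta^{\beta/2}$. They all have $w=0$ and $\lambda=\delta^{1/2}$. Fix $I$ and put $W=\delta^{\beta/2}+\operatorname{osc}_{3I}(\gamma-h)$. A packet over $I$ is active only if $\gamma-h$ takes a value in $[\rho/2,5\rho]$ on $3I$. This happens for $O(1)$ layers with $\rho\ge W$.

For $\rho<W$ we have $l_P\lesssim\delta^{1/2}\rho/W$. This is trivial if $W\lesssim\delta^{\beta/2}$. Otherwise $|\gamma'-l_I'|\gtrsim W\delta^{-1/2}$ on $3I$, which gives the bound. Hence $\sum_\rho(\delta l_P)^{1/3}\lesssim\delta^{1/2}$ for each $I$, and these layers together satisfy $[\,\cdot\,]_2\lesssim1$.

Layers with $\ell\le\delta^{1/2}$ occur only if $\beta<2$. By Lemma \ref{lem:greedy}, such a layer has $\lesssim1/(\lambda(w+1))\le1/\ell$ active packets, and each is $(\delta\lambda,1)_2$-sparse. Together they are $(\delta/(w+1),1/\ell)_a$-sparse. Since $\delta/(w+1)\le\ell^a$, each of these $O(j)$ layers satisfies $[\,\cdot\,]_a\lesssim1$.

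\emph{Step 5: Rows of (E4).} Here $v=\gamma-h$ satisfies \eqref{eq:hold}, because $\ell^\beta\sim\delta$. By Lemma \ref{lem:steep}, the steepnesses of the active rows sum to $O(1/\ell)$. The pixels counted by $E$ in Lemma \ref{lem:row} lie within $O(\delta)$ of $\Gamma$. Each interval $I$ accounts for $O(\lambda/\delta)$ of them, and only if $\inf_{3I}|\gamma-h|\lesssim\rho$. By Lemma \ref{lem:greedy}, the numbers $E$ sum to $O(\delta/(w+1))$. So (E4) is $(\ell^a,1/\ell)_a$-sparse and satisfies $[\,\cdot\,]_a\lesssim1$.

\emph{Step 6: Rows of (E5).} If $\beta=2$, then $w=\lfloor\delta/\rho\rfloor=0$ and there are no such rows. Let $\beta<2$, and fix a layer and a group $G_i$. The function $v=\gamma-\gamma_i$ has bounded second derivative, so \eqref{eq:hold} holds for all rows of the group.

Take a grid interval $J'$ of length $\rho^{1/2}$, and put $\tau_{J'}=1+\rho^{-1/2}\sup_{3J'}|v'|$. The rows meeting $J'$ have steepness at most $\tau_{J'}$. They correspond to cells of size $\delta\rho^{-1/2}\times\delta$ in an array with $O(\rho/\delta)$ cells on each side. A row is active only if the graph of $v$ passes within vertical distance $O(\delta)$ of its cell. Either $\tau_{J'}\lesssim1$ or $v$ is monotone on $3J'$, and in both cases $O(\rho/\delta)$ rows are active. None is active unless $\inf_{3J'}|v|\lesssim\rho$. By Lemma \ref{lem:steep} with $b=2$, the steepnesses of the active rows of $G_i$ therefore sum to $O(\rho^{1/2}/\delta)$.

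Now collect the groups with $2^m\le i<2^{m+1}$, where $2^m\le w$. Counting pixels as in Step 5, we find that the sums of $E$ and of $\tau$ over their active rows are bounded by constant multiples of
\[
E_m=2^{-m}\delta\quad\text{and}\quad M_m=2^m\rho^{1/2}/\delta.
\]
Since $\rho^{1/2}=\ell^{a-1}$,
\[
E_mM_m^a=(2^m\ell^a/\delta)^{a-1}\le(2^m/w)^{a-1}.
\]
If $\rho>\rho_*$, the rows are regular and the collection is $(E_m,M_m)_a$-sparse. Summing over $m$ gives $[\,\cdot\,]_a\lesssim1$ for the layer.

If $\rho=\rho_*$, we apply Lemma \ref{lem:row} with the same $k$ in all rows. For $N\ge1$ this gives
\[
\sigma_N\lesssim E_m\Big(\frac{M_m}N\Big)^a+\frac{E_mM_m\delta^{(\beta-1)/2}}N\lesssim N^{-a}+\frac{\delta^{\beta/2}}N.
\]
This layer has only $O(1/\delta)$ entries in one channel. We may thus assume $N\lesssim1/\delta$, and then the last term is $O(N^{-a})$ as well. Each of the $O(j)$ values of $m$ contributes $O(1)$. This completes the proof of \eqref{eq:claim}.

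\emph{Step 7: Summation over scales.} By (K1) and (K2), $\Delta_jf$ is bounded within $C_0\delta$ of $\Gamma$ and is $O(\delta^2)$ elsewhere. Hence $\|c_j\|_2^2\lesssim2^{-j}$, and the scales $j>2\log_2N$ have total energy $O(N^{-2})$. By \eqref{eq:claim}, the concatenation $c$ of the other scales satisfies $[c]_a\lesssim\log^2N$. Therefore $\sigma_N(c)\lesssim N^{-a}(\log N)^{2+2a}$, and $2+2a\le6$. If $\beta=2$ or $f$ is $A$-transversal, then $[c]_2\lesssim\log N$, and so $\sigma_N(c)\lesssim N^{-2}\log^3N$. \qed

\begin{remark}[Boundary conditions]
To impose homogeneous Dirichlet conditions, set $q_{j,z,\alpha}=0$ and $\Pi_{j,z}=0$ unless $\supp\eta_{j,z}\subset\Omega$. Since $\supp\eta_{j,z_e}\subset\supp\eta_{j-1,z}$ whenever $p_e>0$, the proof of (K4) is unchanged. Now $\Delta_j^*$ maps into $H_0^R(\Omega)$, and (K2) is lost only for $z$ within $C_0\delta$ of $\partial\Omega$. There the Poincar\'e inequality for the zero extension replaces it, so Theorem \ref{thm:gelfand} holds with $H_0^s(\Omega)$ for integers $s\le r$.

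If the pixel functions without vanishing moments are left out of the recombination into rows, Theorem \ref{thm:approx} persists whenever $f_1$ and $f_2$ vanish on $\partial\Omega$. Indeed, these functions give only $O(1/\delta)$ coefficients of size $O(\kappa^{-2}\delta^2)$ in channel $\kappa$.
\end{remark}

\section{Optimality of the exponent}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For each $\beta\in[1,2]$ there are a domain $\Omega$ of regularity $\beta$ and a number $\nu$ with the following property. For every frame for $L^2(\Omega)$, with analysis operator $T$, and every $\epsilon>0$ there is $c>0$ such that
\[
\sup_{f\in\cE}\sigma_N(Tf)\ge cN^{-1-\beta/2-\epsilon}\quad\text{for all }N\ge1.
\]
\end{theorem}

For a Riesz basis this is a lower bound for best $N$-term approximation. For redundant frames it concerns coefficients that depend linearly on $f|_\Omega$, which is the notion of sparsity used in \cite{CD,KL,G}. It does not apply to arbitrary nonlinear choices of coefficients, since restricting a planar approximant always gives the planar rate.

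We use Bourgain's theorem \cite[Theorem 1]{Bou} in the following form, where $e(x)=\exp(2\pi\sqrt{-1}\,x)$. For $q>2$ and $L\in\N$ there is a set $E\subset\{0,\dots,L-1\}$ with $\#E\sim L^{2/q}$ such that, for all scalars $z_i$,
\begin{equation}\label{eq:bourgain}
\Big\|\sum_{i\in E}z_ie(i\,\cdot)\Big\|_{L^q(0,1)}\le C_q\|z\|_2.
\end{equation}

\begin{proof}
\emph{Step 1: The domain.} Fix a smooth function $0\le b\le1$, supported in $(0,1)$ and equal to $1$ on $[\frac13,\frac23]$. Choose disjoint intervals $I_{k,m}\subset[0,1]$ of length $(2km)^{-2}$, for $k,m\ge1$. For each pair $(k,m)$ put
\[
q=2+\frac1k,\qquad\ell=2^{-m},\qquad L=\lceil m\ell^{\beta/2-1}\rceil,\qquad\delta=\frac{\ell^\beta}{4L},
\]
and take $E$ as in \eqref{eq:bourgain}. Place in $I_{k,m}$ as many disjoint intervals of length $3L\ell$ as possible, and call their middle thirds \emph{combs}. On a comb with left endpoint $x_0$, use the coordinates $x=(x_1-x_0)/\ell$ and $y=x_2/\delta$, and define
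\[
h(x_1)=\ell^\beta\sum_{i\in E}b(x-i).
\]
Put $h=0$ outside all combs. The teeth of $h$ have disjoint supports and are uniformly bounded in $\mathrm{Lip}_\beta$, so $h\in\mathrm{Lip}_\beta$. Let $\Omega=\{-1<x_1<2,\ -1<x_2<h(x_1)\}$.

\emph{Step 2: Random edges.} Fix a frame $(\varphi_l)_l$ and $k\ge2$. Constants may now depend on both. Let $m$ be large, and let $n$ be the number of teeth over $I_{k,m}$. Then
\begin{equation}\label{eq:n}
n\sim m^{-2}\ell^{-1}L^{2/q-1},\qquad\text{so}\qquad n\gtrsim\ell^{-1+1/k},\quad n\ell\delta\gtrsim\ell^{1+\beta/2+1/k}.
\end{equation}
For each comb in $I_{k,m}$, choose $\alpha\in[0,1]$ and $t\in[L,2L]$ uniformly, with all choices independent. Let $\chi$ be a smooth cutoff at scale $L\ell$ which equals $1$ on the comb and is supported in its triple. Summing over these combs, set
\[
\gamma=\delta\sum\chi\cdot(\alpha x+t),\qquad\gamma^+=\gamma+\delta\sum\chi.
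\]
Both functions are nonnegative, and their second derivatives are $O(L\delta/(L\ell)^2)=O(1)$. Closing their graphs outside $\Omega$ shows that $\chi_{\{x_2>\gamma\}}$ and $\chi_{\{x_2>\gamma^+\}}$ belong to $\cE$ for an absolute constant $\nu$. Their difference $g$ satisfies $\sigma_{2N}(Tg)\le4\sup_f\sigma_N(Tf)$, so it suffices to bound $\sigma_N(Tg)$ from below.

We measure area in units of $\ell\delta$ and renormalize the frame so that its bounds are unchanged. We extend its elements by zero. On $\Omega$, the function $g$ agrees with
\[
G=\sum_{\text{combs}}\chi_{E+[0,1)}(x)\,\chi_{[0,1]}(y-\alpha x-t).
\]
The middle third of each tooth reaches the height $y=4L$. Hence $\|g\|_2^2\ge n/3$, and $\|TG\|_2\ge c_0\sqrt n$ for some $c_0>0$. Moreover $0\le\Ex G\le1/L$, which gives $\|\Ex G\|_2^2\le n/L$.

\emph{Step 3: Discretization.} Let $K$ be a large integer, and let $\sum_\mu u_\mu e(\mu y/4L)$ be the Fourier series of $\chi_{[0,1]}$ with period $4L$. Then $|u_\mu|\lesssim\min\{1/L,1/|\mu|\}$. Let $\tilde G$ be the sum over the combs $B$ of
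\[
\tilde G_B=\chi_{E+[0,1)}(x)\,\chi_{[0,4L)}(y)\sum_{L/K\le|\mu|\le KL}u_\mu\,e\Big(\frac{\mu(y-\alpha\lfloor Kx\rfloor/K-t)}{4L}\Big).
\]
Rounding $x$ moves each vertical section of $G$ by at most $1/K$. Together with Parseval's identity in $y$, this gives $\|G-\tilde G\|_2^2\lesssim n/K+n/L$ with an absolute constant. The same bound follows for $\|G-Z\|_2^2$, where $Z=\tilde G-\Ex\tilde G$. We fix $K$ so large that, for all large $m$ and all realizations,
\begin{equation}\label{eq:close}
\|T(G-Z)\|_2\le c_0\sqrt n/4.
\end{equation}

\emph{Step 4: A moment bound.} The function $\tilde G_B$ lies in the span of the orthogonal functions
\[
\chi_{[i+p/K,\,i+(p+1)/K)}(x)\,\chi_{[0,4L)}(y)\,e(\mu y/4L),\qquad i\in E,\quad0\le p<K,\quad L/K\le|\mu|\le KL.
\]
Let $\Pi_B$ be the orthogonal projection onto this span. For $\varphi\in L^2(\R^2)$, let $z_{i,p,\mu}$ be the inner products of these functions, after normalization, with $\varphi$. Then
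\[
\langle\tilde G_B,\varphi\rangle=\sqrt{\frac{4L}K}\sum_\mu u_\mu e\Big(\frac{-\mu t}{4L}\Big)F_\mu(\alpha),\qquad
F_\mu(\alpha)=\sum_{p}\sum_{i\in E}z_{i,p,\mu}\,e\Big(\frac{-\mu\alpha(i+p/K)}{4L}\Big).
\]
Since $|\mu|\sim L$, \eqref{eq:bourgain} gives $\|F_\mu\|_{L^q(0,1)}\lesssim\|z_{\cdot,\cdot,\mu}\|_2$. The normalized $L^q$-norm of a trigonometric polynomial with $O(L)$ terms is at most $O(L^{1/2-1/q})$ times the $\ell^2$-norm of its coefficients. Applying this in $t$, and then Minkowski's inequality in $\alpha$, we obtain
\[
\big(\Ex|\langle\tilde G_B,\varphi\rangle|^q\big)^{1/q}\lesssim L^{-1/q}\|\Pi_B\varphi\|_2.
\]
By the Marcinkiewicz--Zygmund inequality, independent centred variables satisfy $\|\sum X_B\|_q^2\lesssim\sum\|X_B\|_q^2$. Hence $\Ex|\langle Z,\varphi\rangle|^q\lesssim L^{-1}\|\Pi\varphi\|_2^q$, where $\Pi=\sum_B\Pi_B$ is an orthogonal projection of rank $O(nL)$. The upper frame bound now gives
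\[
\Ex\|TZ\|_q^q\lesssim L^{-1}\sum_l\|\Pi\varphi_l\|_2^2\lesssim L^{-1}\operatorname{rank}\Pi\lesssim n.
\]

\emph{Step 5: Conclusion.} Fix a realization with $\|TZ\|_q^q\lesssim n$. By H\"older's inequality, any $N$ entries of $TZ$ have $\ell^2$-norm $\lesssim N^{1/2-1/q}n^{1/q}$. This is at most $c_0\sqrt n/4$ if $N\le c_1n$ with $c_1$ small. By \eqref{eq:close}, any $N$ entries of $TG$ then have norm at most $c_0\sqrt n/2$, so $\sigma_N(TG)\gtrsim n$.

In the original units, $\sigma_N(Tg)\gtrsim n\ell\delta$ for $N\le c_1n$. This holds for every large $m$, so \eqref{eq:n} yields
\[
\sup_{f\in\cE}\sigma_N(Tf)\gtrsim N^{-(1+\beta/2+1/k)/(1-1/k)}\quad\text{for all }N\ge1.
\]
Taking $k$ large completes the proof.
\end{proof}

\appendix
\section{Sparsity in a ridgelet frame}\label{app:ridge}

\begin{proof}[Proof of Lemma \ref{lem:ridge}]
\emph{The frame.} For a real $\psi\in C_c^\infty(\R)$ of mean zero, put
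\[
W_\psi G(b,\alpha,t)=b^{-2}\int G(x)\,\psi\Big(\frac{x\cdot n-t}b\Big)\,dx,\qquad n=(\cos\alpha,\sin\alpha),
\]
on $(0,\infty)\times[0,\pi)\times\R$ with Lebesgue measure. Plancherel's theorem in $t$ shows that the energy at \emph{level} $H$, that is, on $H\le b<2H$, equals
\begin{equation}\label{eq:level}
\int_{\R^2}|\widehat G(\xi)|^2\int_{H|\xi|}^{2H|\xi|}|\widehat\psi(u)|^2\,\frac{du}{u^2}\,d\xi.
\end{equation}
Fix $\psi$ with five vanishing moments, normalized so that $W_\psi$ is an isometry. Divide each level $H\in2^\Z$ into \emph{cells} with side lengths $H$, $\pi\min\{1,H\}$ and $H$. Expand $W_\psi G$ on each cell in normalized tensor Legendre polynomials, indexed by $\kappa\in\N_0^3$. The resulting functionals of $G$ form a Parseval frame.

Rescale a cell to the unit cube. Derivatives of $W_\psi G$ in the rescaled variables are bounded combinations of transforms $W_{\tilde\psi}(x^\iota G)$, where $\tilde\psi$ again has five vanishing moments. So the $\kappa$-th coefficient on a cell $\mathcal Q$ is bounded by $C(1+|\kappa|)^{-6}$ times a fixed finite sum of norms $\|W_{\tilde\psi}(x^\iota G)\|_{L^2(\mathcal Q)}$. The functions $x^\iota G$ satisfy the same hypotheses as $G$, and $\sum_\kappa(1+|\kappa|)^{-4}<\infty$. It thus suffices to prove (i) and (ii) for the sequence $(\|W_\psi G\|_{L^2(\mathcal Q)})_{\mathcal Q}$, for any $\psi$ with five vanishing moments.

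Suppose that $|F|\lesssim1$ and that $F$ is supported in the unit square and in a strip of width $O(\theta)$ parallel to $e$. The integral of $|\widehat F|^2$ is $O(\theta)$ over the plane, and $O(\theta^2)$ over each line parallel to $e$. The inner integral in \eqref{eq:level} is $O((1+H|\xi|)^{-2})$. So the energy of $F$ at level $H$ is
\begin{equation}\label{eq:energy}
\lesssim\theta\min\{1,\theta/H\}.
\end{equation}

\emph{Proof of (i).} Let $\|G\|_{C^2}\le1$. We have $W_\psi G=b^2W_{\psi^{(-2)}}(\Delta G)$, where $\psi^{(-k)}$ is the compactly supported $k$-th primitive. So a level $H\le1$ has $O(H^{-2})$ nonzero cells and energy $O(H^4)$. A level $H>1$ has $O(1)$ nonzero cells and energy $O(1/H)$. This gives (i).

\emph{Proof of (ii).} Integration by parts gives, for $k,l\in\{0,2\}$,
\begin{equation}\label{eq:parts}
|W_\psi G|=\Big(\frac b{|n\cdot e|}\Big)^k\Big(\frac b{|n\cdot v|}\Big)^l\big|W_{\psi^{(-k-l)}}(\partial_e^k\partial_v^lG)\big|.
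\end{equation}
For $K\ge1$, the number of nonzero cells at level $H$ on which $|n\cdot e|\le KH$ somewhere is $\lesssim K(K+\theta/H)$. Indeed, there are $O(K)$ angular intervals, and for each of them $t$ is confined to an interval of length $O(KH+\theta)$. On the other cells, \eqref{eq:parts} with $k=2$ gains a factor $K^{-4}$ in the energy bound \eqref{eq:energy}.

It follows that a level $H\ge\theta/30$ is $(\theta^2/H,1)_2$-sparse. Now let $H<\theta/30$. Taking $l=2$ in \eqref{eq:parts}, we see that the cells on which $|n\cdot v|\ge\theta/8$ throughout form a $(\theta(H/\theta)^4,\theta/H)_2$-sparse sequence. In both cases the bounds for $[\,\cdot\,]_2$ sum over $H$ to $O(\theta^{1/3})$.

On the remaining cells $|n\cdot v|\le\theta/4$ throughout. Expanding $\det(e,v)$ in the basis $n,n^\perp$ then gives $|n\cdot e|\sim\theta/|v|$. Put $K=\theta/(|v|H)\ge\theta/H$. At level $H$ there are $O(K^2)$ such nonzero cells, of total energy $O(\theta K^{-4})$. As $H$ varies, $K\ge1$ runs through a geometric sequence. All these cells together are therefore $(\theta,1)_2$-sparse.
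\end{proof}

\section{Sparsity along a row}\label{app:row}

\begin{proof}[Proof of Lemma \ref{lem:row}]
We omit the factor $\kappa^{-2}$.

\emph{Step 1: Reduction to one variable.} With a large constant $C_2$, define
\[
F_Q(y)=\delta^{-1}\int_{\Omega\cap\{x_2>\gamma_0(x_1)+C_2\delta y\}}\phi_Q\,dx.
\]
These functions are uniformly Lipschitz. They vanish for $|y|\ge1$, because $\int_\Omega\phi_Q=0$. Moreover, there are $t\in[0,1]$ and $p_Q\in[-1,1)$ such that
\[
F_Q=0\ \text{ on }(-\infty,p_Q-t],\qquad\|F_Q\|_{C^{R-4}([p_Q+t,\infty))}\lesssim1.
\]
For an interior row take $t=0$ and $p_Q=-1$. For $\gamma_0=h$ take $t=0$ and $p_Q=0$. For a rough row take $t\sim\delta^{(\beta-1)/2}$ and $p_Q=(h-\gamma_0)(x_Q)/(C_2\delta)$. In the last two cases, the shifted graph of $\gamma_0$ lies below $\partial\Omega$ across $B_Q$ for $y\le p_Q-t$, and above it for $y\ge p_Q+t$.

Extend the smooth branch of $F_Q$ and expand it with period $8$. This gives
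\begin{equation}\label{eq:fourier}
F_Q(y)=\sum_{\mu\in\Z}z_{Q,\mu}e(\mu y/8)\quad\text{for }p_Q+t\le y\le2,\qquad|z_{Q,\mu}|\lesssim(1+|\mu|)^{4-R}.
\end{equation}

Rescale $J$ to $[0,1)$, let $X_Q$ correspond to $x_Q$, and let $u$ be the function $v/(C_2\delta)$ in the new variable. Then $|u'|\le\tau\sim1+\sup|u'|$, and $|u'(X)-u'(Y)|\lesssim|X-Y|^{b-1}$ by \eqref{eq:hold}. Over the row, $f_0$ differs from a constant $f_*$ by $O(L)=O(\delta/L)$. Over one disc $B_Q$, the function $v$ varies by $O(\tau\delta^2/L)$. Hence, with a sign depending on $U$,
\[
c_Q=\pm\delta f_*F_Q(u(X_Q))+O(\tau\delta^2/L).
\]
Both $c_Q$ and $F_Q(u(X_Q))$ vanish if $|u(X_Q)|>1$. In particular $\|c\|_2^2\lesssim E$, where we take $C=2C_2$.

If $k\ge L/(\tau\delta)$, we keep all $O(L/\delta)=O(\tau k)$ entries and are done. Otherwise the error term is $O(\delta/k)$. It then suffices to approximate $\mathbf F=(F_Q(u(X_Q)))_Q$ by the stated number of vectors from a fixed orthonormal basis, with an error that is $O(1/k)$ in every entry and zero where $|u(X_Q)|>2$.

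\emph{Step 2: The basis.} For $q=1,\frac12,\frac14,\dots$, a \emph{node} of level $q$ is a dyadic rectangle $I\times A\subset[0,1)\times[-1,1)$. Here $|I|=q$, and $|A|$ is the largest power of two not exceeding $\max\{q^{1-\eps},t\}$. The nodes form a forest with $O(1)$ roots and at most four children per node. A node contains the pixels with $(X_Q,p_Q)\in I\times A$, and empty nodes are dropped. To each node we attach the real and imaginary parts of the vectors
\[
(z_{Q,\mu})_Q,\ \ (z_{Q,\mu}X_Q)_Q\quad(|\mu|\le q^{-\eps}),\qquad
(F_Q(y))_Q\quad(y\in q\Z,\ \dist(y,A)\le t+q).
\]
The space $V$ of a node is spanned by the vectors attached to it and to its ancestors, all restricted to its pixels. Summing a geometric series gives
\[
\dim V\lesssim d_q:=q^{-\eps}+t/q\sim|A|/q.
\]

The space of a node is contained in the direct sum of the spaces of its children. The resulting orthogonal complements and the spaces of the roots are mutually orthogonal. Choose orthonormal bases of them and complete the union to an orthonormal basis. This defines $\mathbf O$, independently of $f$. If we subdivide finitely many nodes, starting from the roots, then the direct sum of the spaces of the leaves is spanned by
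\begin{equation}\label{eq:cost}
\lesssim1+\sum_{\text{subdivided nodes}}d_q
\end{equation}
basis vectors.

\emph{Step 3: Errors on a node.} Call $I$ \emph{live} if $\inf_I|u|\le1$. Over other intervals $\mathbf F=0$, and we approximate it by zero. If $\tau$ is large, then $|u'|\sim\tau$ on $[0,1]$ with constant sign. So in all cases there are $\lesssim1+1/(q\tau)$ live intervals at level $q$.

Let $I$ be live and $q\tau\le1$, so that $|u|\le2$ on $I$. On a node $I\times A$, we bound the distance of $\mathbf F$ from $V$ in the maximum norm.
\begin{enumerate}
\item[(a)] If $\dist(u(I),A)\le t$, the distance is $O(q\tau)$. Use $(F_Q(y))_Q$ for an admissible $y$ within $q$ of $u(I)$.
\item[(b)] If $u\le p_Q-t$ on $I$ for all pixels of the node, or $u\ge p_Q+t$ on $I$ for all of them, the distance is $O((q\tau)^b)$.
\end{enumerate}
In the first case of (b), $\mathbf F=0$ on the node. In the second case we use \eqref{eq:fourier}. On $I$, the function $e(\mu u/8)$ is within $O((1+|\mu|)^2(q\tau)^b)$ of an affine function. The terms with $|\mu|>q^{-\eps}$ contribute $O(q^{\eps(R-5)})=O(q^2)$. This proves (b).

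\emph{Step 4: Rough rows.} Subdivide all nodes over live intervals while $q\tau>k^{-1/2}$. Each interval adds $O(d_q/|A|)=O(1/q)$ to \eqref{eq:cost}, so this costs
\[
\sum_{q>k^{-1/2}/\tau}\Big(1+\frac1{q\tau}\Big)\frac1q\lesssim\tau k.
\]
After that, subdivide only the nodes over live intervals with $\dist(u(I),A)\le t$, while $q\tau>1/k$. Each interval carries $\lesssim1+q\tau/|A|$ such nodes, so this costs
\[
\sum_{q>1/(k\tau)}\frac{d_q+\tau}{q\tau}\lesssim k\big((k\tau)^\eps+tk\tau+\tau\big)\lesssim\tau(k^{1+\eps}+tk^2).
\]
By (a) and (b), every leaf has error $O(1/k)$. Since $1+\eps=2/a$, the rough case is proved.

\emph{Step 5: Regular rows.} Here $t=0$ and all $p_Q$ equal one number $p$, so there is at most one node over each interval. Subdivide live intervals while $q\tau>k^{-1/\beta}$. This involves $O(k^{1/\beta})$ nodes at each level and leaves $O(k^{1/\beta})$ live intervals. On each of these, replace $u$ by its affine interpolant, which changes $\mathbf F$ by $O(q^\beta)=O(1/k)$.

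Continue to subdivide, while $q\tau>1/k$, only those intervals on which the interpolant minus $p$ changes sign. At each level there is at most one for each interpolant. By (a) and (b), applied to the interpolants, every leaf has error $O(1/k)$. The cost \eqref{eq:cost} is
\[
\lesssim k^{1/\beta}\sum_{q\ge1/(k\tau)}q^{-\eps}\lesssim\tau k^{1/\beta+\eps}\le\tau k^{2/a}.
\]
The last inequality holds because $1+\eps=2/a$ for $\beta<2$, and $\frac12+\frac13\le1$ for $\beta=2$.
\end{proof}

\end{document}
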